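\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Hc{\operatorname{HC}}
\newcommand\Hp{\operatorname{HP}}
\newcommand\Ho{\operatorname{H}}
\newcommand\Hyp{\mathbb H}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\Ell{\operatorname{Ell}}
\newcommand\tr{\operatorname{tr}}
\newcommand\CC{\mathbb C}
\newcommand\FF{\mathbb F}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\hW{\widehat W}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\sS{\mathsf S}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Hecke algebras with arbitrary parameters]
{Periodic cyclic homology of Iwahori-Hecke algebras: all Coxeter
groups and all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

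\begin{abstract}
We compute the periodic cyclic homology of the Iwahori-Hecke algebra
$H_q$ of any finitely generated Coxeter group, possibly extended by a
finitely generated virtually abelian group, for all non-zero complex
parameters. Unequal parameters and roots of unity are allowed. The
answer is a finite sum of group homologies, with coefficients in the
``elliptic'' Grothendieck groups of the finite parabolic subalgebras.
It agrees with the answer for the group algebra exactly when all these
subalgebras are semi-simple, and it is strictly smaller otherwise. The
proof uses no classification of representations. Its main step is to
show that the Hochschild complex of $H_q$ is quasi-isomorphic to a
subcomplex spanned by ``geodesic chains'' in the Davis complex. This
subcomplex is graded, and only its part of degree zero contributes to
periodic cyclic homology.
\end{abstract}

\maketitle

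\tableofcontents

\section*{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, let $\Omega$ be a
group acting on $(W,S)$ by automorphisms, and put $\hW = W \rtimes
\Omega$. We extend the length function by $\ell(w\omega) = \ell(w)$.
Fix numbers $q_s \in \CC^*$, $s \in S$, such that $q_s = q_{s'}$
whenever $s$ and $s'$ are conjugate in $\hW$. The {\em Iwahori-Hecke
algebra} $H = H_q$ has a basis $T_w$, $w \in \hW$, and relations
\begin{equation*}
  T_uT_v = T_{uv} \ \text{ if } \ell(uv) = \ell(u) + \ell(v),
  \qquad (T_s - q_s)(T_s + 1) = 0 \ \text{ if } s \in S.
\end{equation*}
A subset $J \subset S$ is {\em spherical} if it generates a finite
subgroup $W_J$. The span $H_J$ of the $T_w$, $w \in W_J$, is then called
a {\em finite parabolic subalgebra}. When $W$ is an affine Weyl group,
the algebras $H_q$ are those that occur in the representation theory of
$p$-adic groups.

For affine $W$ and a single parameter $q$ that is not a root of unity,
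Baum and Nistor \cite{BN} proved that
\begin{equation}\label{eq.BN}
  \Hp_*(H_q) \cong \Hp_*(\CC[\hW]).
\end{equation}
They compared both algebras with Lusztig's asymptotic algebra, using
the classification of their simple modules. Xi \cite{Xi} later extended
that classification to all $q$ that are not roots of the Poincar\'e
polynomial of the finite Weyl group. Solleveld \cite{Sol1,Sol2} treated
affine Hecke algebras with unequal parameters. In \cite{Sol2} he
obtained \eqref{eq.BN}, and also the Hochschild homology, for
parameters $q_s^\epsilon$ with $q_s > 0$ and $\epsilon \in \CC
\smallsetminus i\RR^*$. These results concern affine groups, and they
avoid the parameters for which some $H_J$ is not semi-simple. At such
parameters \eqref{eq.BN} can fail. For the infinite dihedral group and
$q = -1$, for instance, $H_q \cong \CC\langle x,y\rangle/(x^2,y^2)$ is
graded, so $\Hp_0(H_q) = \CC$, whereas $\Hp_0(\CC[W]) = \CC^3$.

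We remove both restrictions. Assume that $\Omega$ is finitely generated
and virtually abelian. This holds for every root datum and, by
Bieberbach's theorem, whenever $\hW$ acts properly and isometrically on
a Euclidean space, as in the last theorem of \cite{BN}. Our main
result, Theorem~\ref{thm.main}, is that for every $W$ and every $q$
\begin{equation}\label{eq.main}
  \Hp_i(H_q) \cong \bigoplus_{[J,\omega]} \ \bigoplus_{k \in \ZZ}
  \Ho_{i+2k}\big(N(J,\omega);\, \Ell_q(J,\omega)\big).
\end{equation}
The first sum is over the finitely many classes of pairs formed by an
element $\omega \in \Omega$ of finite order and an $\omega$-stable
spherical subset $J$. The group $N(J,\omega) \subset \hW$ does not
depend on $q$. The space $\Ell_q(J,1)$ is the quotient of $K_0(H_J)
\otimes \CC$ by the classes induced from proper parabolic subalgebras,
and $\Ell_q(J,\omega)$ is a twisted version of it. Thus $q$ enters only
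through the projective modules of finitely many finite dimensional
algebras.

Two consequences follow. First, \eqref{eq.BN} holds if, and only if,
all the $H_J$ are semi-simple, and otherwise $\Hp_0(H_q)$ has strictly
smaller dimension (Theorem~\ref{thm.sharp}). In particular,
\eqref{eq.BN} holds for every finitely generated Coxeter group and all
positive parameters. Second, for the affine Hecke algebra of $GL_n$ at
a root of unity of order $e \ge 2$, the answer is a sum over the
partitions of $n$ with no part divisible by $e$
(Corollary~\ref{cor.GL}).

Let us describe the proof. The Hochschild complex of a group algebra
splits according to conjugacy classes, and this is the starting point
of Burghelea's computation \cite{Bur}. Multiplication in $H_q$ mixes
the conjugacy classes. However, a tensor $T_{w_0} \otimes \dots \otimes
T_{w_n}$ still defines a periodic sequence of chambers in the Davis
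complex. We keep only the tensors whose sequence runs along an axis of
$w_0 \cdots w_n$, in the sense of Definition~\ref{def.geo}. They span a
cyclic submodule for every $q$, and this submodule carries all the
Hochschild homology (Theorems~\ref{thm.geo} and \ref{thm.dec}). It is
graded by the number of walls crossed transversally, although $H_q$
itself is not graded. Goodwillie's theorem then disposes of the
positive degrees, and degree zero is assembled from the algebras $H_J$.

Several ideas come from earlier work. He and Nie \cite{HN1,HN2} used
the displacement function of an element to study minimal length
elements and cocenters in finite and affine type, and Marquis
\cite{Mar} carried their method to the Davis complex. Our grading is an
analogue, in all homological degrees, of He's Newton decomposition of
the cocenter \cite{He}. The cocenter was recently determined by He and
Schremmer \cite{HS} for Kac-Moody Weyl groups and in \cite{NPRS} for
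right-angled groups. The closest relative of Theorem~\ref{thm.dec} is
the semi-orthogonal decomposition of the cocenter of the affine Hecke
category, due to Li, Nadler, and Yun \cite{LNY}. Lemma~\ref{lem.flow}
adapts their idea of contracting a cosheaf along the He--Nie flow. For
$p$-adic groups, the reduction of periodic cyclic homology to compact
subgroups is due to Blanc and Brylinski \cite{BB}, Higson and Nistor
\cite{HiN}, and Schneider \cite{Sch}. Finally, the passage to elliptic
quotients is modeled on L\"uck's treatment of Mackey functors
\cite{Luck}. See \cite{CH} for a related decomposition of the cocenter.

\section{The Davis complex}

This section fixes the geometric notation and contains two elementary
lemmas.

A {\em residue} is a coset $wW_J \subset W$ with $J$ spherical, and $J$
is its {\em type}. The {\em Davis complex} $X$ is the geometric
realization of the poset of residues. We give it Moussong's metric $d$,
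with all edges of the Coxeter cells of the same length, so that $\hW$
acts by isometries. Let $\Delta$ be the subcomplex spanned by the
residues $W_J$. Its translates are the {\em chambers}. The group $W$
permutes them simply transitively, and $\Omega$ is the stabilizer of
$\Delta$ in $\hW$. We therefore regard residues also as sets of
chambers. A {\em wall} is the fixed point set of a reflection of $W$.
If this reflection belongs to a subgroup $P$, we speak of a {\em wall
of $P$}.

We shall use the following standard facts. See \cite{AB,Dav}, and
\cite{Nos} for the convexity statements and (e).
\begin{enumerate}
\item[(a)] $X$ is a proper CAT(0) space. The chambers are compact and
convex, and they form a locally finite cover of $X$.
\item[(b)] Each wall is the intersection of two closed convex
half-spaces, and each chamber lies in exactly one of them. The number
of walls separating $u\Delta$ from $v\Delta$ is
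$\delta(u\Delta,v\Delta) := \ell(u^{-1}v)$.
\item[(c)] The chambers containing a point $x$ form a residue $R_x$,
whose stabilizer in $W$ is the stabilizer $W_x$ of $x$. The walls that
separate two chambers of a residue are the walls of its stabilizer.
\item[(d)] For every chamber $c$ there is a unique $\pi_x c \in R_x$ on
the same side as $c$ of all walls through $x$. We have $\delta(c,e) =
\delta(c,\pi_xc) + \delta(\pi_xc,e)$ for $e \in R_x$. The map $\pi_x$
commutes with $W_x$ and does not increase $\delta$.
\item[(e)] A wall containing two points of a geodesic line contains the
whole line.
\end{enumerate}

A sequence of chambers {\em crosses} a wall once for each pair of
consecutive terms that the wall separates.

\begin{lemma}\label{lem.proj}
Let $a = e_0, e_1, \dots, e_k, b$ be chambers, and let $y$ lie on a
segment joining a point of $a$ to a point of $b$. Then $(a, \pi_ye_0,
\dots, \pi_ye_k, b)$ crosses each wall at most as often as $(e_0,
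\dots, e_k, b)$ does. In particular,
\begin{equation*}
  \delta(a,\pi_ya) + \delta(\pi_ya,b) = \delta(a,b).
\end{equation*}
\end{lemma}

\begin{proof}
For a wall through $y$, the two numbers are equal by (d). For any other
wall, all the $\pi_ye_j$ lie in the half-space containing $y$. By
convexity, $a$ and $b$ do not both lie in the other half-space. So the
new sequence crosses the wall once if the wall separates $a$ from $b$,
and does not cross it otherwise.
\end{proof}

For $g \in \hW$, let $d_g(x) = d(x,gx)$ and $|g| = \inf d_g$. The sets
\begin{equation*}
  U_r = \{x \in X,\ d_g(x) \le r\}, \qquad M = U_{|g|},
\end{equation*}
are closed, convex, and $g$-invariant \cite[II.6.2]{BH}. We denote by
$\Phi(x)$ the midpoint of $[x,gx]$.

\begin{lemma}\label{lem.disp}
{\rm (i)} The minima of $d_g$ on the non-empty intersections of
chambers take only finitely many values below any given bound. In
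particular, $M \ne \emptyset$.

{\rm (ii)} If $r > |g|$, then $\Phi(U_r) \subset U_{r'}$ for some $r' <
r$.
\end{lemma}

\begin{proof}
Translation by $w^{-1} \in W$ carries $w\Delta$ to $\Delta$ and
replaces $g$ by $w^{-1}gw \in Wg$. By (a), only finitely many elements
of $Wg$ move some point of $\Delta$ by at most $r$, and only finitely
many chambers meet $\Delta$. This proves (i). It also shows that $d_g
\circ \Phi$ attains a maximum $r'$ on $U_r$.

The triangle inequality at $gx$ gives $d_g(\Phi x) \le d_g(x)$. Suppose
that $d_g(\Phi x) = d_g(x) > 0$. Then $gx \in [\Phi x, g\Phi x]$, so
the union of the segments $g^k[x,gx]$ is a local geodesic. It is
therefore a geodesic line translated by $g$, and $d_g(x) = |g|$
\cite[II.1.4, II.6.8]{BH}. Hence $d_g(\Phi x) < r$ for all $x \in U_r$,
and $r' < r$.
\end{proof}

For $x \in M$, let $\gamma_x : \RR \to M$ be the constant speed
geodesic with $\gamma_x(0) = x$ and $\gamma_x(t+1) = g\gamma_x(t)$. It
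is constant if $|g| = 0$. If $|g| > 0$, then $M$ is a metric product
$M_0 \times \RR$, and $\gamma_{(x_0,s)}(t) = (x_0, s + t|g|)$
\cite[II.6.8]{BH}.

\section{Geodesic chains}

We now introduce the sequences of chambers on which the whole
computation is based. No Hecke algebra appears in this section.

Fix $g \in \hW$. A {\em $g$-chain} is a sequence $\tau = (c_0, \dots,
c_n)$ of chambers. Its {\em extension} is the sequence $(c_i)_{i \in
\ZZ}$ with $c_{i+n+1} = gc_i$, and its {\em length} is $\sum_{i=0}^n
\delta(c_i,c_{i+1})$. A finite subgroup $P \subset W$ is {\em standard
at} $c = w\Delta$ if $w^{-1}Pw = W_J$ for some $J$. Equivalently, $P$
is generated by reflections $\rho$ with $\delta(c,\rho c) = 1$. The
orbit $Pc$ is then a residue.

\begin{definition}\label{def.geo}
The $g$-chain $\tau$ {\em follows} $x \in M$ if there are times $0 \le
t_0 \le \dots \le t_n \le 1$ with $\gamma_x(t_i) \in c_i$. A {\em core}
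of $\tau$ is a finite subgroup $P \subset W$, normalized by $g$ and
standard at every $c_i$, such that each wall that is not a wall of $P$
is crossed at most once by the extension of $\tau$. We call $\tau$ {\em
geodesic} if it has a core and follows some point of $M$.
\end{definition}

\begin{lemma}\label{lem.core}
If $\tau$ has a core and follows $x$, then it has a core that fixes
$\gamma_x$ pointwise.
\end{lemma}

\begin{proof}
Let $P$ be a core and let $P'$ be the subgroup of $P$ that fixes
$\gamma_x$ pointwise. It is normalized by $g$. Some power $g^k$, $k >
0$, centralizes $P$. An element of $P$ that fixes $\gamma_x(t)$
therefore fixes $\gamma_x(t + k\ZZ)$, and so it belongs to $P'$. Thus
$P' = P \cap W_{\gamma_x(t_i)}$, which is standard at $c_i$ because
$W_I \cap W_J = W_{I \cap J}$. Finally, a wall crossed by the extension
of $\tau$ meets $\gamma_x$. If it is a wall of $P$, it is then a wall
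of $P'$.
\end{proof}

A set of non-empty finite sequences that is stable under deleting and
repeating entries is a simplicial set. Fix an integer $m \ge 0$, and
write $X_\tau = c_0 \cap \dots \cap c_n$. We shall compare the
simplicial sets
\begin{align*}
  E &= \{g\text{-chains of length at most } m\},\\
  G &= \{\tau \in E,\ \tau \text{ is geodesic}\},\\
  B(V) &= \{\tau \in E,\ X_\tau \cap V \ne \emptyset\},
  \qquad V \subset X.
\end{align*}
We abbreviate $B = B(X)$ and $B_x = B(\{x\})$. An {\em equivalence} is
a simplicial map that induces an isomorphism in homology (or, what is
the same, in cohomology) with complex coefficients.

A non-empty simplicial set of sequences is contractible if it is stable
under inserting a fixed entry at the beginning, or at the end. We then
call it a {\em cone}. Next, let $A' \subset A$, and let $\pi$ be a map
on chambers that fixes all entries of the members of $A'$. Suppose
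that, for every $\tau \in A$, we have $\pi\tau \in A'$ and
\begin{equation}\label{eq.prism}
  \tau^{(i)} := (c_0, \dots, c_i, \pi c_i, \dots, \pi c_n) \in A,
  \qquad 0 \le i \le n.
\end{equation}
These sequences form a simplicial homotopy, so $A' \to A$ is an
equivalence. We then say that $\pi$ {\em retracts} $A$ onto $A'$.

We also need a version of the nerve theorem. A {\em support system} for
a simplicial set $A$ in a locally compact metric space $Y$ is a family
of closed sets $Y_\sigma$, $\sigma \in A$, locally finite in each
degree, such that $Y_\sigma \subset Y_{\sigma'}$ whenever $\sigma'$ is
a face or a degeneracy of $\sigma$. Let $A_y = \{\sigma,\ y \in
Y_\sigma\}$. The sheaves $\cF^n = \prod_{\sigma \in A_n}
\CC_{Y_\sigma}$ form a complex $\cF$ under the simplicial coboundary.
This construction commutes with inverse images.

\begin{lemma}\label{lem.nerve}
The stalk $\cF_y$ is the cochain complex of $A_y$. If $V \subset Y$ is
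closed and each $Y_\sigma \cap V$ is empty or contractible, then the
hypercohomology $\Hyp^*(V;\cF)$ is naturally the cohomology of
$\{\sigma,\ Y_\sigma \cap V \ne \emptyset\}$.
\end{lemma}

\begin{proof}
The first statement follows from local finiteness. For the same reason,
$\Ho^k(V;\cF^n) = \prod_\sigma \Ho^k(Y_\sigma \cap V;\CC)$. This
vanishes for $k > 0$, so the hypercohomology is computed by global
sections.
\end{proof}

\begin{lemma}\label{lem.BE}
The inclusion $B \to E$ is an equivalence.
\end{lemma}

\begin{proof}
For $\tau \in E \smallsetminus B$, let $k$ be the first index with $c_0
\cap \dots \cap c_k = \emptyset$, and call $(c_k, \dots, c_n)$ the tail
of $\tau$. A face of $\tau$ has the same tail, or has a shorter tail,
or lies in $B$. The first case can occur only if the deleted entry
precedes $c_k$. We filter the chain complex of the pair $(E,B)$ by the
number of entries of the tail. The associated graded complex is a
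direct sum over tails.

Fix a tail, and put $a = g^{-1}c_n$, $b = c_k$, and $m' = m -
\sum_{i=k}^{n-1} \delta(c_i,c_{i+1})$. Let $Q$ consist of the sequences
$\sigma = (e_0, \dots, e_l)$ with $X_\sigma \ne \emptyset$ and
\begin{equation*}
  \delta(a,e_0) + \delta(e_0,e_1) + \dots + \delta(e_l,b) \le m',
\end{equation*}
and let $Q' = \{\sigma \in Q,\ X_\sigma \cap b \ne \emptyset\}$. Up to
a shift, the summand belonging to our tail is the chain complex of
$(Q,Q')$. If $m' < \delta(a,b)$, it is zero. Otherwise $Q'$ is a cone,
since $b$ can be appended, and it remains to show that $Q$ is acyclic.

Call a chamber $c$ allowed if $\delta(a,c) + \delta(c,b) \le m'$, and
let $Y$ be the union of the allowed chambers. Fix $x \in a$. If $y$
lies on a segment from $x$ to a point of an allowed chamber $c$, then
$\delta(a,\pi_ya) + \delta(\pi_ya,c) = \delta(a,c)$ by
Lemma~\ref{lem.proj}, so $\pi_ya$ is allowed and $y \in Y$. Thus $Y$ is
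star-shaped, and hence contractible. The convex sets $X_\sigma$ form a
support system for $Q$ in $Y$. Each $Q_y$ is a cone, because by (d) we
can insert $\pi_ya$ at the beginning. The corresponding complex of
sheaves is therefore a resolution of $\CC_Y$, and $\Ho^*(Q) = \Ho^*(Y)
= \CC$ by Lemma~\ref{lem.nerve}.
\end{proof}

\begin{lemma}\label{lem.flow}
The inclusion $B(M) \to B$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\cF$ be the complex of sheaves on $X$ defined by the support
system $X_\sigma$, $\sigma \in E$. Then $\Hyp^*(U_r;\cF) =
\Ho^*(B(U_r))$. Define $p, h : X \times [0,1] \to X$ as follows:
$p(x,t) = x$, and $h(x,t)$ is the point of $[x,gx]$ at distance
$t\,d_g(x)/2$ from $x$. Thus $h$ is a homotopy from the identity to
$\Phi$.

\smallskip{\em Step 1.} We lift this homotopy to $\cF$. Let $A_n$ be
the set of pairs $(\sigma,\sigma')$ of sequences with $n+1$ entries
whose concatenation $\sigma\sigma'$ lies in $E$. The sets
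$p^{-1}(X_\sigma) \cap h^{-1}(X_{\sigma'})$ form a support system for
the simplicial set $A$. Let $\mathcal A$ be the resulting complex of
sheaves. The two projections $A \to E$ give morphisms
\begin{equation*}
  \alpha : p^{-1}\cF \to \mathcal A, \qquad
  \beta : h^{-1}\cF \to \mathcal A.
\end{equation*}
We claim that $\alpha$ is a quasi-isomorphism, and that $\beta$ is one
over $X \times \{0\}$.

Let $y = h(x,t)$. Then $A_{(x,t)}$ is the diagonal of the bisimplicial
set of all pairs $(\sigma,\sigma') \in B_x \times B_y$, of any
dimensions, with $\sigma\sigma' \in E$. Fix $\sigma = (c_0, \dots, c_k)
\in B_x$. Since $x \in c_k$ and $gx \in gc_0$, Lemma~\ref{lem.proj}
shows that $\sigma' = (\pi_yc_k)$ is possible. By (d), the possible
$\sigma'$ are stable under inserting $\pi_yc_k$ at the beginning, so
they form a cone. The Eilenberg--Zilber theorem now shows that
$A_{(x,t)} \to B_x$ is an equivalence. If $t = 0$ and $\sigma' \in B_x$
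is fixed instead, the possible $\sigma$ also form a cone, since we can
append the first entry of $\sigma'$. This proves the claim. Let $\theta
= \alpha^{-1}\beta$ in the derived category, and let $\theta_t$ be its
restriction to $X \times \{t\}$.

\smallskip{\em Step 2.} Since $h$ maps $U_r \times [0,1]$ to $U_r$, we
have a map
\begin{equation*}
  \Theta_r = \theta \circ h^* : \Hyp^*(U_r;\cF) \longrightarrow
  \Hyp^*(U_r \times [0,1]; p^{-1}\cF) \cong \Hyp^*(U_r;\cF).
\end{equation*}
The last isomorphism is restriction to $U_r \times \{t\}$, and it does
not depend on $t$ \cite[\S 2.7]{KS}. Taking $t = 0$, we see that
$\Theta_r$ is bijective. Taking $t = 1$, we get $\Theta_r = \theta_1
\circ \Phi^*$.

Suppose that $\Phi(U_r) \subset U_{r'}$ with $r' < r$. Then $\theta_1
\circ \Phi^*$ also defines a map $\Psi : \Hyp^*(U_{r'};\cF) \to
\Hyp^*(U_r;\cF)$. The two composites of $\Psi$ with the restriction map
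are $\Theta_r$ and $\Theta_{r'}$. So restriction is bijective, and
$B(U_{r'}) \to B(U_r)$ is an equivalence.

\smallskip{\em Step 3.} Let $|g| = r_0 < r_1 < \cdots$ be the values in
Lemma~\ref{lem.disp}(i). By Lemma~\ref{lem.disp}(ii), we can apply
Step~2 to $r = r_{j+1}$ and some $r'$ with $r_j \le r' < r_{j+1}$. For
such $r'$ we have $B(U_{r'}) = B(U_{r_j})$. Thus all the inclusions
$B(U_{r_j}) \to B(U_{r_{j+1}})$ are equivalences. The union of these
simplicial sets is $B$, and the lemma follows.
\end{proof}

We can now prove the geometric result on which the paper rests.

\begin{theorem}\label{thm.geo}
For every $g \in \hW$ and every $m \ge 0$, the inclusion $G \to E$ is
an equivalence.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem.BE} and \ref{lem.flow}, $B(M) \to E$ is an
equivalence. If $|g| = 0$, a chain follows $x \in M$ exactly when all
its entries contain $x$, and then $W_x$ is a core. So $G = B(M)$ in
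this case. Assume from now on that $|g| > 0$. It suffices to show that
the inclusions of $G \cap B(M)$ into $B(M)$ and into $G$ are
equivalences.

\smallskip{\em Step 1.} Let $\tau \in E$ follow $x$ with times $t_j$,
let $t_n \le t \le 1$, and form the chains $\tau^{(i)}$ of
\eqref{eq.prism} with $\pi = \pi_{\gamma_x(t)}$. We claim that they lie
in $E$ and follow $x$, and that they have a core if $\tau$ does.

They follow $x$ with times $t_0, \dots, t_i, t, \dots, t$. We apply
Lemma~\ref{lem.proj} to $a = c_i \ni \gamma_x(t_i)$ and $b = gc_0 \ni
\gamma_x(1+t_0)$. It shows that, between $c_0$ and $gc_0$, no wall is
crossed more often by $\tau^{(i)}$ than by $\tau$. Hence $\tau^{(i)}
\in E$, and the same comparison holds for the extensions. Let $P$ be a
core of $\tau$ that fixes $\gamma_x$ (Lemma~\ref{lem.core}). Since
$\pi$ commutes with $P$ and does not increase $\delta$, the group $P$
is standard at every $\pi c_j$. So it is a core of $\tau^{(i)}$.

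\smallskip{\em Step 2.} Let $x \in M$. By (a) and (e), there is a point
$y = \gamma_x(\epsilon)$, $0 < \epsilon < 1$, such that $R_y \subset
R_x$ and every wall through $y$ contains $\gamma_x$. Then $W_y$ is the
pointwise stabilizer of $\gamma_x$, so $g$ normalizes it. A wall that
is not a wall of $W_y$ contains none of the points $g^ky$, and by
convexity these points change sides at most once. Hence $W_y$ is a core
of every chain in $B_y$, and $B_y \subset G \cap B_x$.

By Step~1, with all $t_j = 0$ and $t = \epsilon$, the map $\pi_y$
retracts both $B_x$ and $G \cap B_x$ onto $B_y$. So $G \cap B_x \to
B_x$ is an equivalence for every $x \in M$. Lemma~\ref{lem.nerve},
applied to the supports $X_\sigma \cap M$, shows that $G \cap B(M) \to
B(M)$ is an equivalence.

\smallskip{\em Step 3.} For $\tau \in G$, let $Y_\tau \subset M$ be the
set of points that $\tau$ follows. It is non-empty and closed. It is
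convex, because the chambers are convex and, in the product $M = M_0
\times \RR$, we can interpolate the points and the times linearly. The
$Y_\tau$ form a support system for $G$ in $M$, since all entries of a
chain following $x$ meet $[x,gx]$. For $\sigma \in G \cap B(M)$, let
$Y'_\sigma = M \cap g^{-1}X_\sigma$. These sets are non-empty and
convex, they form a support system for $G \cap B(M)$, and $Y'_\sigma
\subset Y_\sigma$.

We obtain a morphism of the associated complexes of sheaves on $M$. On
the stalks at $x$, it is induced by the inclusion
\begin{equation*}
  G \cap B_{gx} \subset \{\tau \in G,\ \tau \text{ follows } x\}.
\end{equation*}
By Step~1, with $t = 1$, the map $\pi_{gx}$ retracts the larger set
onto the smaller one. Lemma~\ref{lem.nerve} shows that $G \cap B(M) \to
G$ is an equivalence.
\end{proof}

\section{Cyclic modules}

Here we collect the homological results needed in the next section. Our
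general reference is \cite{Lod}.

For a unital complex algebra $A$, let $C(A)$ be the cyclic module with
$C_n(A) = A^{\otimes (n+1)}$. A cyclic module, or a finite complex of
cyclic modules, has Hochschild, cyclic, and periodic cyclic homology. A
{\em quasi-isomorphism} is a morphism that is bijective on Hochschild
homology. It is then bijective on $\Hc_*$ and $\Hp_*$ as well. Short
exact sequences give long exact sequences in all three theories. If
$\sS$ denotes Connes' periodicity operator, there is an exact sequence
\begin{equation}\label{eq.Milnor}
  0 \to {\varprojlim_{\sS}}^1 \Hc_{i+2k+1} \to \Hp_i \to
  \varprojlim_{\sS} \Hc_{i+2k} \to 0.
\end{equation}

The next theorem is from \cite{Goo}. See also \cite[\S 4.1]{Lod}.

\begin{theorem}[Goodwillie]\label{thm.Goo}
{\rm (i)} If $I \subset A$ is a nilpotent ideal, then $\Hp_*(A) \to
\Hp_*(A/I)$ is bijective.

{\rm (ii)} If $A$ is graded by the non-negative integers, then $\sS$
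vanishes on the part of $\Hc_*(A)$ that has positive degree for this
grading.
\end{theorem}

For a subalgebra $Z \subset A$ containing the unit, the relative cyclic
module $C(A|Z)$ is obtained by taking the tensor products over $Z$ and
then dividing by the commutators with $Z$. The following is
\cite[Theorem 1.2.13]{Lod}.

\begin{proposition}\label{prop.sep}
If $Z$ is finite dimensional and semi-simple, then $C(A) \to C(A|Z)$ is
a quasi-isomorphism.
\end{proposition}

By a {\em coefficient module} we mean a representation $L =
\bigoplus_{\omega \in \Omega} L_\omega$ of $\Omega$ such that $\eta
L_\omega = L_{\eta\omega\eta^{-1}}$ and $\omega$ acts trivially on
$L_\omega$. It defines a cyclic module
\begin{equation*}
  C_n(\Omega;L) = \bigoplus_{\omega_0, \dots, \omega_n}
  L_{\omega_0 \cdots \omega_n}.
\end{equation*}
The structure maps act on the indices as they do in $C(\CC[\Omega])$.
The last face and the cyclic operator also apply $\omega_n$ to the
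coefficient. For example, let $\Omega$ act on an algebra $Z$, and put
$L_\omega = Z\omega/[Z,Z\omega]$, where $Z\omega \subset Z \rtimes
\Omega$. Multiplying the tensor factors gives
\begin{equation}\label{eq.rel}
  C(Z \rtimes \Omega\,|\,Z) \cong C(\Omega;L).
\end{equation}

We shall need Burghelea's computation \cite{Bur} with coefficients. Let
$\Omega_\omega$ be the centralizer of $\omega$.

\begin{lemma}\label{lem.Bur}
Let $\Omega$ be finitely generated and virtually abelian, and let
$L_\bullet$ be a finite complex of coefficient modules. Then
\begin{equation*}
  \Hp_i(C(\Omega;L_\bullet)) \cong \bigoplus_{[\omega]} \bigoplus_{k
  \in \ZZ} \Hyp_{i+2k}(\Omega_\omega; L_{\bullet,\omega}),
\end{equation*}
where $[\omega]$ runs through the conjugacy classes of elements of
finite order and $\Hyp_*$ is group hyperhomology.
\end{lemma}

\begin{proof}
Let $\Gamma = \Omega_\omega/\langle\omega\rangle$ and $\cP_n =
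\CC[\langle\omega\rangle \backslash \Omega^{n+1}]$. We make $\cP$ a
cyclic module of free $\Gamma$-modules: faces delete entries, and the
cyclic operator sends $(\eta_0, \dots, \eta_n)$ to $(\omega^{-1}\eta_n,
\eta_0, \dots, \eta_{n-1})$. The map
\begin{equation*}
  (\eta_0, \dots, \eta_n) \otimes l \mapsto (\eta_n^{-1}\omega\eta_0,\,
  \eta_0^{-1}\eta_1, \dots, \eta_{n-1}^{-1}\eta_n;\ \eta_n^{-1}l)
\end{equation*}
identifies $\cP \otimes_\Gamma L_{\bullet,\omega}$ with the summand of
$C(\Omega;L_\bullet)$ that belongs to the class of $\omega$. The
Hochschild homology of $\cP$ is $\Ho_*(\langle\omega\rangle;\CC)$, and
the inclusion into $\cP$ of the $\omega$-component of
$C(\CC[\langle\omega\rangle])$ is a quasi-isomorphism.

If $\omega$ has infinite order, then $\Hc_*(\cP)$ is $\CC$, in degree
zero, as one sees from the cyclic homology of Laurent polynomials. The
cyclic complex of $\cP$ is then a free resolution of $\CC$, and our
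summand has cyclic homology $\Hyp_*(\Gamma;L_{\bullet,\omega})$. This
vanishes above a bound that depends only on the rank of $\Omega$ and
the length of $L_\bullet$. By \eqref{eq.Milnor}, the sum of all these
summands has no periodic cyclic homology.

If $\omega$ has finite order, then $\cP \to \CC$ is a
quasi-isomorphism. Replacing $L_{\bullet,\omega}$ by a projective
resolution, we find that our summand has cyclic homology $\bigoplus_{k
\ge 0} \Hyp_{n-2k}(\Gamma;L_{\bullet,\omega})$ in degree $n$, with
$\sS$ the projection. These hyperhomology groups vanish in large
degrees, and they do not change if $\Gamma$ is replaced by
$\Omega_\omega$. We conclude by \eqref{eq.Milnor}.
\end{proof}

\section{A decomposition theorem}

We now transfer Theorem~\ref{thm.geo} to the Hecke algebra. Until
Theorem~\ref{thm.red}, the group $\Omega$ is arbitrary.

To a basis tensor $T_{w_0} \otimes \dots \otimes T_{w_n}$ of $C_n(H)$
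we attach $g = w_0 \cdots w_n$ and the $g$-chain $\tau$ with $c_i = w_0
\cdots w_i\Delta$. Then $c_{-1} = \Delta$ and $\delta(c_{i-1},c_i) =
\ell(w_i)$. We call the tensor {\em geodesic} if $\tau$ is geodesic. In
this case choose a core $P$, and let $\nu_i$ be the number of walls
that separate $c_{i-1}$ from $c_i$ and are not walls of $P$. Since a
power of $g$ centralizes $P$, the extension of $\tau$ crosses a wall of
$P$ either infinitely often or not at all. So $\nu_i$ does not depend
on $P$. The {\em weight} of the tensor is $\nu = \nu_0 + \dots +
\nu_n$. Let $\cG^\nu \subset C(H)$ be the span of the geodesic tensors
of weight $\nu$.

\begin{proposition}\label{prop.cyc}
Each $\cG^\nu$ is a cyclic submodule of $C(H)$, and
\begin{equation*}
  \zeta(T_{w_0} \otimes \dots \otimes T_{w_n}) = z^{\nu_0}T_{w_0}
  \otimes \dots \otimes z^{\nu_n}T_{w_n}
\end{equation*}
defines a morphism of cyclic modules $\zeta : \cG^\nu \to C(H[z])$.
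\end{proposition}

\begin{proof}
Let $\tau$ follow $x$, and let $P$ be a core that fixes $\gamma_x$. A
degeneracy repeats a chamber and inserts a zero among the $\nu_i$. Up
to translation by $w_n$, the cyclic operator replaces $\tau$ by
$(c_{-1}, \dots, c_{n-1})$. This chain follows $\gamma_x(t_n - 1)$ and
has core $P$, and the $\nu_i$ are permuted cyclically. It remains to
treat the face that multiplies $T_{w_0}$ and $T_{w_1}$.

Let $w_0^{-1}Pw_0 = W_J$, let $a$ be the shortest element of $w_0W_J$,
and let $b$ be the shortest element of $W_Jw_1$. Then $T_{w_0}T_{w_1}$
is a linear combination of products $T_aT_vT_b$ with $v \in W_J$. Fix
$v$, and write $avb = pw_0w_1$ with $p \in P$. Consider the chambers
\begin{equation*}
  \Delta = c_{-1}, \qquad a\Delta \in Pc_0, \qquad av\Delta \in Pc_0,
  \qquad avb\Delta = pc_1.
\end{equation*}
The middle step crosses only walls of $P$. By the choice of $a$ and
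$b$, the other two steps cross no wall of $P$. Only walls of $P$ cut
the residues $Pc_i$, so these two steps cross exactly the walls counted
by $\nu_0$ and by $\nu_1$. These two sets of walls are disjoint,
because $P$ is a core. Hence $\ell(avb) = \ell(a) + \ell(v) + \ell(b)$,
and $T_aT_vT_b = T_{pw_0w_1}$.

To the tensor $T_{pw_0w_1} \otimes T_{w_2} \otimes \dots \otimes
T_{w_n}$ is attached the $pg$-chain $(pc_1, \dots, pc_n)$. The elements
$pg$ and $g$ agree on $\gamma_x$, so $x$ minimizes $d_{pg}$ and this
chain follows $x$. Its extension runs through a subsequence of the
residues $Pc_i$. So $P$ is again a core, and the new numbers are
$\nu_0 + \nu_1, \nu_2, \dots, \nu_n$. This proves both statements.
\end{proof}

\begin{theorem}\label{thm.dec}
The inclusion $\bigoplus_{\nu \ge 0} \cG^\nu \to C(H_q)$ is a
quasi-isomorphism for every $q$. For $\nu > 0$, the operator $\sS$
vanishes on $\Hc_*(\cG^\nu)$. Consequently, $\Hp_*(\cG^0) \to
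\Hp_*(H_q)$ is an isomorphism.
\end{theorem}

\begin{proof}
Write $\cG = \bigoplus \cG^\nu$, and let $F_m$ be the span of the basis
tensors with $\sum \ell(w_i) \le m$. This is an increasing filtration
of the Hochschild complexes of $\cG$ and $C(H)$.

Suppose first that $q = 1$. For given $g$ and $m$, let $\widehat E$ and
$\widehat G$ consist of the sequences $(v_0, \dots, v_n)$ in $\hW$ such
that $(v_0\Delta, \dots, v_n\Delta)$ lies in $E$, respectively in $G$.
These simplicial sets are the products of $E$ and $G$ with the
simplicial set of all sequences in $\Omega$. So $\widehat G \to
\widehat E$ is an equivalence, by Theorem~\ref{thm.geo}. The
centralizer of $g$ acts freely on both, and hence the map of quotients
is an equivalence too. The formula
\begin{equation*}
  (v_0, \dots, v_n) \mapsto v_n^{-1}gv_0 \otimes v_0^{-1}v_1 \otimes
  \dots \otimes v_{n-1}^{-1}v_n
\end{equation*}
identifies the chain complexes of these quotients with the summands of
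$F_m\cG$ and $F_mC(\CC[\hW])$ that belong to the conjugacy class of
$g$. Thus the inclusion is a quasi-isomorphism on every $F_m$, and
therefore on every $F_m/F_{m-1}$.

For general $q$, the product $T_uT_v$ is $T_{uv}$ if the lengths add.
Otherwise it involves only $T_w$ with $\ell(w) < \ell(u) + \ell(v)$.
Also, the set of geodesic tensors does not depend on $q$. Hence the
complexes $F_m/F_{m-1}$ are the same for all $q$, both for $\cG$ and
for $C(H)$. The first statement follows by induction on $m$ and passage
to the union.

In particular, $\Hc_*(\cG^\nu) \to \Hc_*(H)$ is injective. This map is
the composite of $\zeta$ with evaluation at $z = 1$, and $\zeta$ takes
values in degree $\nu$ for the grading by powers of $z$.
Theorem~\ref{thm.Goo}(ii) gives the second statement. The last one
follows by applying \eqref{eq.Milnor} to $\bigoplus_{\nu > 0} \cG^\nu$.
\end{proof}

It remains to understand $\cG^0$. For a spherical $J$ and an $\omega
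\in \Omega$ with $\omega(J) = J$, put $\bar H_J = H_J/\Jac(H_J)$ and
\begin{equation*}
  V(J,\omega) = \bar H_JT_\omega / [\bar H_J, \bar H_JT_\omega].
\end{equation*}
The dual of this space has a basis of functionals $aT_\omega \mapsto
\operatorname{Tr}(a\Theta)$, one for each $\omega$-stable simple
$H_J$-module, where $\Theta$ implements $\omega$ on that module. If $I
\subset J$ is also $\omega$-stable and $a \in \Jac(H_I)$, then
$a\Theta$ is nilpotent, because $\Jac(H_I)$ is nilpotent and
$\omega$-stable. So the inclusion $H_I \subset H_J$ induces a map
\begin{equation*}
  i_I^J : V(I,\omega) \to V(J,\omega).
\end{equation*}
We obtain a finite complex of coefficient modules
\begin{equation}\label{eq.L}
  L_{p,\omega} = \bigoplus_{J_0 \subsetneq \dots \subsetneq J_p}
  V(J_0,\omega),
\end{equation}
where the sum is over the flags of $\omega$-stable spherical subsets.
The differential is the alternating sum of the maps that delete one
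$J_j$, with $i_{J_0}^{J_1}$ applied when $j = 0$.

\begin{theorem}\label{thm.red}
If $\Omega$ is finitely generated and virtually abelian, then
\begin{equation*}
  \Hp_i(H_q) \cong \bigoplus_{[\omega]} \bigoplus_{k \in \ZZ}
  \Hyp_{i+2k}(\Omega_\omega; L_{\bullet,\omega}),
\end{equation*}
where $[\omega]$ runs through the conjugacy classes of elements of
finite order in $\Omega$. In particular, $\Hp_*(H_q)$ is finite
dimensional.
\end{theorem}

\begin{proof}
Say that a spherical subset $J$ {\em carries} a basis tensor if the
residue $W_J$ is $g$-stable and contains all the $c_i$. Such a tensor
is geodesic of weight zero: it follows the vertex $W_J$ of $X$, and the
group $W_J$ is a core. Conversely, if a tensor has weight zero and core
$P$, then all $c_i$ lie in the $g$-stable residue $Pc_{-1} = P\Delta$,
so some $J$ carries it. The subsets that carry a given tensor are
closed under intersection.

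Let $A_p = \bigoplus H_{J_0}$, the sum being over all flags $J_0
\subsetneq \dots \subsetneq J_p$ of spherical subsets. The group
$\Omega$ acts on this finite dimensional algebra. Let $Z_p$ be the span
of the units of the summands, and let $D_p = C(A_p \rtimes
\Omega\,|\,Z_p)$. Record the flag whose unit stands in front of the
first tensor factor. We see in this way that $D_p$ has a basis indexed
by the pairs formed by a basis tensor of $C(H)$ and a flag of $p+1$
subsets that carry it. Deleting a member of the flag is a morphism of
cyclic modules. We get a complex
\begin{equation*}
  0 \to D_{|S|} \to \dots \to D_1 \to D_0 \to \cG^0 \to 0.
\end{equation*}
It is exact. Indeed, the part lying over a given tensor is the
augmented chain complex of a poset with a least element. By
Theorem~\ref{thm.dec}, $\Hp_*(H) \cong \Hp_*(D_\bullet)$.

Let $\bar A_p = A_p/\Jac(A_p)$, and consider the quotient maps
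\begin{equation*}
  C(A_p \rtimes \Omega) \to D_p \to C(\bar A_p \rtimes \Omega\,|\,\bar
  A_p) \cong C(\Omega;L_p),
\end{equation*}
where we have used \eqref{eq.rel}. The first map is a
quasi-isomorphism, by Proposition~\ref{prop.sep}. The composite is
bijective on $\Hp_*$, by Theorem~\ref{thm.Goo}(i) and
Proposition~\ref{prop.sep}. So the second map is bijective on $\Hp_*$.
It is given by multiplying the tensor factors, and hence it commutes
with deleting members of a flag. Since only finitely many $p$ occur,
the five lemma gives $\Hp_*(D_\bullet) \cong
\Hp_*(C(\Omega;L_\bullet))$, and Lemma~\ref{lem.Bur} applies.

For the last statement, note that $\Omega$ has finitely many classes of
elements of finite order, that each $\Omega_\omega$ is finitely
generated and virtually abelian, and that $L_{\bullet,\omega}$ is
finite dimensional.
\end{proof}

\section{Periodic cyclic homology for all parameters}

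From now on $\Omega$ is finitely generated and virtually abelian. We
shall split the complexes \eqref{eq.L}, and then study how the result
depends on $q$.

A {\em pair} $(J,\omega)$ consists of an element $\omega \in \Omega$ of
finite order and an $\omega$-stable spherical subset $J$. A {\em
morphism} $(J,\omega) \to (J',\omega')$ is an element $d \in \hW$ that
is shortest in $dW_J$ and satisfies $dJd^{-1} = J'$ and $d\omega d^{-1}
= \omega'$. The first two conditions say that $d$ maps the simple roots
of $J$ onto those of $J'$, so we obtain a groupoid. A morphism acts on
the spaces $V(J,\omega)$ by $T_w \mapsto T_{dwd^{-1}}$.

\begin{definition}
We denote by $N(J,\omega)$ the automorphism group of the pair
$(J,\omega)$, and we put
\begin{equation*}
  \Ell_q(J,\omega) = V(J,\omega) \Big/ \sum_{I \subsetneq J,\ \omega(I)
  = I} i_I^J\, V(I,\omega).
\end{equation*}
\end{definition}

The group $N(J,\omega)$ acts on $V(J,\omega)$ through a group of
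permutations of $J$, which is finite. We can therefore realize each
$\Ell_q(J,\omega)$ as a subspace of $V(J,\omega)$, compatibly with all
morphisms. We fix such a choice. We also fix $\omega$ for the moment and
omit it from the notation. All subsets of $S$ are then spherical and
$\omega$-stable, and all morphisms commute with $\omega$.

Let $\widetilde H_J = H_J \rtimes \langle\omega\rangle$. Taking traces
of idempotents identifies $K_0(\widetilde H_J) \otimes \CC$ with the
cocenter of the semi-simple quotient $\bar H_J \rtimes
\langle\omega\rangle$. This cocenter is graded by
$\langle\omega\rangle$, and its component of degree $\omega$ is $V(J)$.
So $V(J)$ is an eigenspace for twisting by the characters of
$\langle\omega\rangle$, and $i_I^J$ is induction of projective modules.
Since $\widetilde H_J$ is free over $\widetilde H_I$, restriction also
preserves projective modules. It commutes with twisting, and so it
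defines $r_I^J : V(J) \to V(I)$.

For $I, I' \subset J$, these maps satisfy
\begin{gather}
  i_{I'}^J \circ d = i_I^J \quad \text{if } d \in W_J \text{ is a
  morphism } I \to I', \label{eq.inner}\\
  r_I^J \circ i_{I'}^J = \sum_d i^I_{I \cap dI'd^{-1}} \circ d \circ
  r^{I'}_{d^{-1}Id \cap I'}. \label{eq.Mackey}
\end{gather}
In the sum, $d$ runs through the shortest representatives of $W_I
\backslash W_J/W_{I'}$ that commute with $\omega$. Equation
\eqref{eq.inner} holds because $d$ acts as conjugation by the
invertible element $T_d$. Equation \eqref{eq.Mackey} follows from the
Mackey formula \cite[\S 9.1]{GP}, that is, from the bimodule
decomposition $H_J = \bigoplus_d H_IT_dH_{I'}$. Indeed, $\omega$
permutes these summands. An orbit with more than one element
contributes a module induced from $H_I \rtimes \Gamma$, with $\Gamma$ a
proper subgroup of $\langle\omega\rangle$. The class of such a module
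has no component of degree $\omega$.

\begin{lemma}\label{lem.split}
Let $I$ run through representatives of the subsets of $J$ modulo the
morphisms that lie in $W_J$, and let $A_I = N(I) \cap W_J$. Then the
maps $i_I^J$ induce an isomorphism from the sum of coinvariants
$\bigoplus_I \Ell_q(I)_{A_I}$ onto $V(J)$.
\end{lemma}

\begin{proof}
The map is well defined by \eqref{eq.inner}, and it is onto by
induction on $|J|$. As $A_I$ is finite, we can replace coinvariants by
invariants. Suppose that $\sum i_{I'}^J v_{I'} = 0$, where the $v_{I'}
\in \Ell_q(I')$ are invariant and not all zero. Choose $I$ of maximal
cardinality with $v_I \ne 0$. Apply $r_I^J$ and project to $\Ell_q(I)$.
A term of \eqref{eq.Mackey} survives only if $I \subset dI'd^{-1}$. If
$v_{I'} \ne 0$, this forces $I' = I$ and $d \in A_I$. We get
$|A_I|\,v_I = 0$, a contradiction.
\end{proof}

Here is the main result of the paper.

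\begin{theorem}\label{thm.main}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Omega$ be a
finitely generated virtually abelian group acting on it. Then, for all
parameters $q_s \in \CC^*$,
\begin{equation*}
  \Hp_i(H_q) \cong \bigoplus_{[J,\omega]} \ \bigoplus_{k \in \ZZ}
  \Ho_{i+2k}\big(N(J,\omega);\, \Ell_q(J,\omega)\big),
\end{equation*}
where $[J,\omega]$ runs through the isomorphism classes of pairs.
\end{theorem}

\begin{proof}
We fix $\omega$ and compute the corresponding summand in
Theorem~\ref{thm.red}. Let $X^I$ be the fixed point set of
$W_I\langle\omega\rangle$ in $X$. It is non-empty and convex, hence
contractible. Its $p$-simplices are the flags $R_0 \subsetneq \dots
\subsetneq R_p$ of residues stable under $W_I$ and $\omega$. Such a
flag is determined by $R_0$ and by the types $J_0 \subsetneq \dots
\subsetneq J_p$, which are $\omega$-stable.

The shortest element $d$ of $R_0$ commutes with $\omega$. It is also
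the shortest element of $W_IdW_{J_0} = R_0$, so that
\begin{equation*}
  W_I = W_I \cap dW_{J_0}d^{-1} = W_{I \cap dJ_0d^{-1}}.
\end{equation*}
Hence $d^{-1}$ is a morphism from $I$ to a subset $I' \subset J_0$. We
define
\begin{equation*}
  \Xi : \bigoplus_I C_p(X^I) \otimes \Ell_q(I) \to L_{p,\omega}
\end{equation*}
by sending $(R_0, \dots, R_p) \otimes v$ to $i_{I'}^{J_0}(d^{-1}v)$,
placed in the summand of $(J_0, \dots, J_p)$. Here $C_p(X^I)$ denotes
simplicial chains. By \eqref{eq.inner}, we get the same value from any
$d \in R_0$ such that $d^{-1}$ is a morphism starting at $I$. It follows
that $\Xi$ is an $\Omega_\omega$-equivariant chain map, and that it is
invariant under the morphisms that lie in $W$.

Fix the types $J_j$. We have just seen that a morphism in $W$ takes any
$(I,R_0)$ to some $(I',W_{J_0})$ with $I' \subset J_0$. The morphisms
in $W$ between two data of the latter form are those that lie in
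$W_{J_0}$. So Lemma~\ref{lem.split} says that $\Xi$ induces an
isomorphism
\begin{equation*}
  \bigoplus_{[I]} \big(C_\bullet(X^I) \otimes \Ell_q(I)\big)_{N(I) \cap
  W} \cong L_{\bullet,\omega},
\end{equation*}
where $[I]$ runs through the classes modulo the morphisms in $W$.

The group $\Omega_\omega$ permutes these summands, and the stabilizer
of $[I]$ is $N(I)/(N(I) \cap W)$. The group $N(I) \cap W$ acts on $X^I$
with finite stabilizers, so the $C_p(X^I) \otimes \Ell_q(I)$ are
projective modules over it. By Shapiro's lemma and the
Hochschild--Serre spectral sequence, the orbit of $[I]$ contributes
\begin{equation*}
  \Hyp_*\big(N(I);\, C_\bullet(X^I) \otimes \Ell_q(I)\big) \cong
  \Ho_*\big(N(I);\, \Ell_q(I)\big)
\end{equation*}
to $\Hyp_*(\Omega_\omega;L_{\bullet,\omega})$. As $[\omega]$ varies,
these orbits are exactly the isomorphism classes of pairs.
\end{proof}

If $W$ is affine, then $N = N(J,\omega)$ has a free abelian normal
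subgroup $\Lambda$ of finite index that acts trivially on
$\Ell_q(J,\omega)$. The $k$th homology group in the theorem is then the
space of $N/\Lambda$-invariants in $\bigwedge^k(\Lambda \otimes \CC)
\otimes \Ell_q(J,\omega)$.

We can now say exactly when the isomorphism \eqref{eq.BN} holds.

\begin{theorem}\label{thm.sharp}
Under the assumptions of Theorem~\ref{thm.main}, we have
\begin{equation*}
  \dim \Hp_i(H_q) \le \dim \Hp_i(\CC[\hW]), \qquad i = 0,1.
\end{equation*}
If all finite parabolic subalgebras of $H_q$ are semi-simple, then both
inequalities are equalities. Otherwise the inequality for $i = 0$ is
strict.
\end{theorem}

\begin{proof}
Let $\FF$ be an algebraic closure of $\CC(z)$, and consider the Hecke
algebras with parameters $(1-z)q_s + z$. For $a = 0,1$, choose a
valuation ring $\cO_a$ of $\FF$ lying over the point $z = a$. It has
residue field $\CC$, it is henselian because $\FF$ is algebraically
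closed, and the parameters are units in it. Lifting projective modules
to $\cO_a$ and extending scalars, we obtain maps
\begin{equation*}
  j_a : K_0\big(\widetilde H_J^{\,z=a}\big) \to K_0\big(\widetilde
  H_J^{\,\FF}\big).
\end{equation*}
They commute with induction, restriction, morphisms, and twisting. By
Tits' deformation theorem \cite[\S 7.4]{GP}, $\widetilde H_J^{\,\FF}$
is semi-simple, $j_1$ is bijective, and $j_0$ is bijective if $H_J$ is
semi-simple.

\smallskip{\em Step 1.} The map $j_0$ is always injective. We follow
the argument of Geck and Rouquier \cite{GR}. By \cite[Theorem
3.1]{HN1}, in a finite Coxeter group extended by a diagram
automorphism, every element can be taken to an element of minimal
length in its class under the Coxeter group, through conjugations by
simple reflections that do not increase the length. Moreover, any two
such minimal elements are strongly conjugate. As in \cite[\S 8.2]{GP},
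it follows that the cocenter of $\widetilde H_J$ over $\cO_0$ is
spanned by one element for each conjugacy class of $W_J \rtimes
\langle\omega\rangle$. Over $\FF$, its dimension equals the number of
these classes. So this cocenter is free over $\cO_0$. The trace of an
element of $\ker j_0$ vanishes over $\FF$, hence over $\cO_0$, and
hence at $z = 0$. The element is therefore zero.

\smallskip{\em Step 2.} Write $V_q$ for the spaces $V$ at the parameter
$q$. Through $j_1^{-1}j_0$ we have $V_q(J,\omega) \subset
V_1(J,\omega)$. Let $V'(J,\omega)$ be the quotient, and define
$\Ell'(J,\omega)$ from $V'$ in the same way as $\Ell_q$ from $V_q$. The
sequences
\begin{equation*}
  \Ell_q(I)_{A_I} \to \Ell_1(I)_{A_I} \to \Ell'(I)_{A_I} \to 0
\end{equation*}
are exact. The proof of Lemma~\ref{lem.split} used only the
functoriality of the maps $i$ and the relations \eqref{eq.inner} and
\eqref{eq.Mackey}, so it applies to $V'$. Since $\dim V_1(J) = \dim
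V_q(J) + \dim V'(J)$, all these sequences are exact on the left too.
For $I = J$, the group $A_I$ is trivial. As $N(J,\omega)$ acts through
a finite group, we get an isomorphism of $N(J,\omega)$-modules
\begin{equation*}
  \Ell_1(J,\omega) \cong \Ell_q(J,\omega) \oplus \Ell'(J,\omega).
\end{equation*}
Theorem~\ref{thm.main} now gives the inequalities. If all $H_J$ are
semi-simple, then $V' = 0$ and they are equalities.

\smallskip{\em Step 3.} Otherwise, take $\omega = 1$ and a minimal $J$
such that $H_J$ is not semi-simple. Then $\Ell'(J) = V'(J)$, and it
suffices to show that $\Ho_0(N(J);V'(J)) \ne 0$. Let $\tr$ be the trace
that takes the coefficient of $T_1$. Its values on idempotents define
an $N(J)$-invariant linear map
\begin{equation*}
  K_0(H_J^{\FF}) \otimes \CC \to \FF/\cO_0
\end{equation*}
that vanishes on the image of $j_0$. We need only check that this map
is not zero.

Over $\FF$ we have $\tr = \sum_\chi \tr(e_\chi)\chi$, where $\chi$ runs
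through the irreducible characters and $e_\chi$ is a corresponding
primitive idempotent. Each $\chi$ is afforded by an $\cO_0$-lattice. If
all $\tr(e_\chi)$ were in $\cO_0$, then the trace $\tr$ of $H_J$ would
be a linear combination of characters, and so it would vanish on the
ideal $\Jac(H_J) \ne 0$. This is impossible, since the form $\tr(ab)$
is non-degenerate when all $q_s \ne 0$.
\end{proof}

We return to the setting of \cite{BN}.

\begin{corollary}
Let $W$ be an affine Weyl group with finite Weyl group $W_0$, and let
all parameters be equal to $q \in \CC^*$. Then $\Hp_*(H_q) \cong
\Hp_*(\CC[\hW])$ if, and only if, $\sum_{w \in W_0} q^{\ell(w)} \ne 0$.
\end{corollary}

\begin{proof}
By \cite{GU}, $H_J$ is semi-simple exactly when $q$ is not a root of
the Poincar\'e polynomial of $W_J$. The group $W_0$ is one of the
$W_J$. Every $W_J$ is isomorphic, as a reflection group, to a
reflection subgroup of $W_0$. Its polynomial invariants are then free
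over those of $W_0$, so its Poincar\'e polynomial divides that of
$W_0$.
\end{proof}

Lusztig's asymptotic algebra has the periodic cyclic homology of
$\CC[\hW]$ \cite{BN}. Hence, at a root of the Poincar\'e polynomial,
there is no weakly spectrum preserving morphism from $H_q$ to that
algebra, and the method of \cite{BN} cannot reach these parameters. We
end by evaluating Theorem~\ref{thm.main} at such parameters for $GL_n$.

\begin{corollary}\label{cor.GL}
Let $H_q$ be the affine Hecke algebra of $GL_n$, and let $q$ be a root
of unity of order $e \ge 2$. Then
\begin{equation*}
  \dim \Hp_0(H_q) = \dim \Hp_1(H_q) = \sum_\lambda 2^{\,r(\lambda)-1},
\end{equation*}
where $\lambda$ runs through the partitions of $n$ with no part
divisible by $e$, and $r(\lambda)$ is the number of distinct parts of
$\lambda$.
\end{corollary}

\begin{proof}
Let $\mathcal E_k$ be the space $\Ell_q$ of the symmetric group
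$\mathfrak S_k$. For a product of symmetric groups, $\Ell_q$ is the
tensor product of these spaces. If $\lambda$ has $m_k$ parts equal to
$k$, Lemma~\ref{lem.split} for $\mathfrak S_n$ reads
\begin{equation*}
  K_0(H_q(\mathfrak S_n)) \otimes \CC \cong \bigoplus_{\lambda \vdash
  n} \bigotimes_k \operatorname{Sym}^{m_k} \mathcal E_k.
\end{equation*}
By \cite{DJ}, the dimension of the left side is the number of
$e$-regular partitions of $n$. Taking generating functions, we find
\begin{equation*}
  \prod_{e \nmid k} (1 - x^k)^{-1} = \prod_k (1 - x^k)^{-\dim \mathcal
  E_k}.
\end{equation*}
So $\mathcal E_k = 0$ if $e$ divides $k$, and $\mathcal E_k \cong \CC$
otherwise.

The group $\hW$ consists of the permutations $w$ of $\ZZ$ with $w(i+n)
= w(i) + n$. Since $\Omega \cong \ZZ$, only $\omega = 1$ occurs. A
spherical subset is an $n$-periodic division of $\ZZ$ into finite
intervals, and a morphism is an element of $\hW$ that maps intervals
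onto intervals increasingly. The classes of pairs are thus the
partitions $\lambda$ of $n$, and $N = \prod_k \ZZ^{m_k} \rtimes
\mathfrak S_{m_k}$. This group only permutes equal tensor factors of
$\bigotimes_i \mathcal E_{\lambda_i}$, so it acts trivially. For $m >
0$, the group $\ZZ^m \rtimes \mathfrak S_m$ has the complex homology of
a circle. Each $\lambda$ with no part divisible by $e$ therefore
contributes the homology of a torus of dimension $r(\lambda)$, and the
other partitions contribute nothing.
\end{proof}

\end{document}
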